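\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,times}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of the Tauberian inequality for Voronoi means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zacharovas' Tauberian inequality for the Voronoi
summation method. The inequality is obtained under its original
hypotheses, with the original remainder term and an explicit constant.
The proof rests on two elementary lemmas and the triangle inequality for
the $\ell^1$ norm of a power series. We also recall how the inequality
yields an estimate for mean values of multiplicative functions on
permutations.
\end{abstract}

\noindent\emph{Key words}: Tauberian theorems, Voronoi summability,
N\"orlund summability, total variation, random permutations,
multiplicative functions.

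\section{Introduction}

\subsection{Tauberian inequality for Voronoi means}

Let $g(z)=\sum_{k\geqslant0}a_kz^k$ be analytic for $|z|<1$. By Abel's
theorem, convergence of $\sum a_k$ to $A$ forces $g(x)\to A$ as
$x\uparrow1$. Tauber \cite{tauber} found exactly what must be added to
reverse this implication, namely the condition
$\sum_{k\leqslant n}ka_k=o(n)$.

In the summation method of Voronoi and N\"orlund (see \cite{hardy}) the
partial sums of the series are replaced by the \emph{Voronoi means}
\[
V_n=\frac1{p_n}\sum_{k=0}^na_kp_{n-k},
\]
where $p_j$ are given positive weights. Zacharovas \cite{thesis,voronoi}
extended Tauber's theorem to the weights defined by
\begin{equation}\label{weights}
p(z)=\sum_{j=0}^\infty p_jz^j
=\exp\Bigl\{\sum_{k=1}^\infty\frac{d_k}{k}z^k\Bigr\},
\qquad 0<d^-\leqslant d_k\leqslant d^+<\infty .
\end{equation}
He had earlier treated the Ces\`aro means, for which $d_k$ is constant
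\cite{cesaro}. The part of Tauber's sum is now played by
\[
S(g;j)=\sum_{k=0}^jka_kp_{j-k}.
\]
Throughout the paper we assume (\ref{weights}) and write
$\theta=\min\{d^-,1\}$, $\lambda=1+d^+$ and
\[
R_n=\frac1{n^\theta}\sum_{j=1}^n\frac{|S(g;j)|}{p_j}j^{\theta-2}
+\frac1{p(e^{-1/n})}\sum_{j>n}\frac{|S(g;j)|}{j}e^{-j/n}.
\]
Our purpose is to give a simple proof of the main theorem of
\cite{voronoi}.

\begin{thm}[{\cite[Theorem 1]{voronoi}}]\label{main}
There is a constant $c=c(d^-,d^+)$ such that, for every function $g$
analytic in $|z|<1$ and every $n\geqslant1$,
\[
\left|V_n-g(e^{-1/n})-\frac{S(g;n)}{np_n}\right|\leqslant cR_n .
\]
\end{thm}

Our proof gives $c=4e^3\lambda^{\lambda+3}\Gamma(\lambda+1)/d^-$. It goes
through the following estimate, in which the same quantity $R_n$ controls
the average deviation of all the Voronoi means from $g(e^{-1/n})$.

\begin{thm}\label{average}
For every function $g$ analytic in $|z|<1$ and every $n\geqslant1$,
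\[
\frac1{p(e^{-1/n})}\sum_{m=0}^\infty p_me^{-m/n}
\bigl|V_m-g(e^{-1/n})\bigr|\leqslant c_0R_n,
\qquad c_0=4e^2\lambda^2\Gamma(\lambda+1).
\]
\end{thm}

The extension of Tauber's theorem mentioned above follows from
Theorem~\ref{main}.

\begin{thm}[{\cite[Theorem 2]{voronoi}}]\label{criterion}
The means $V_n$ converge to $A\in\mathbb C$ if and only if $g(x)\to A$ as
$x\uparrow1$ and $S(g;n)=o(np_n)$ as $n\to\infty$.
\end{thm}

\subsection{Norms of generating functions}

The only earlier proof of Theorem~\ref{main} that we know is that of
\cite{thesis,voronoi}. It writes the error as a linear form in the numbers
$S(g;j)$ and estimates each coefficient of this form, with separate
arguments for small and large $j$. This calls for pointwise H\"older
estimates for $p_n$ and for the Taylor coefficients of $p(z)/p(xz)$. The
latter come from a contour integral in the manner of Flajolet and Odlyzko
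\cite{flajolet}. In all, the proof takes an auxiliary theorem and seven
lemmas.

We use no pointwise smoothness. The Voronoi means satisfy a recurrence
whose inhomogeneous term is $S(g;n)/(np_n)$, and this recurrence reduces
Theorem~\ref{main} to Theorem~\ref{average} in one step. The sum in
Theorem~\ref{average} is the $\ell^1$ norm of a single power series. One
identity, (\ref{identity}) below, expresses this series through the
functions $(z^j-z^k)p(\rho z)/p(tz)$, for all $j$ at once. Since the norm
is submultiplicative, the irregular part of $p$ factors out. What remains
is a product of two binomial series, whose coefficients decrease, so that
their differences telescope.

Several ingredients are borrowed. From \cite{voronoi} we take the quotient
$p(z)/p(xz)$ and its splitting into a binomial factor and a factor with
non-negative coefficients. The estimate $np_n\asymp p(e^{-1/n})$ goes back
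to Manstavi\v cius \cite{manstavicius}, and our proof of it is a condensed
form of the one in \cite{voronoi}. Bounding a coefficient by the sum of
its predecessors is also familiar from \cite{voronoi}, where it is done
for positive sequences; we apply it to the error itself. In probabilistic
terms, Lemma~\ref{shift} bounds the total variation distance between two
shifts of a compound Poisson law. Distances of this kind have been
estimated by couplings in the study of combinatorial structures
\cite{nietlispach,posfai}. A related device, with the maximum modulus in
place of the $\ell^1$ norm, underlies the Lipschitz estimates of
Granville, Harper and Soundararajan \cite{ghs}. The proofs of
Theorems~\ref{main}--\ref{criterion} below do not rely on any result of
these papers.

\subsection{Random permutations}

Let $\alpha_k(\sigma)$ count the cycles of length $k$ in a permutation
$\sigma$ from the symmetric group $S_n$. Given complex numbers
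$\hat f(1),\dots,\hat f(n)$, put
\[
f(\sigma)=\prod_{k=1}^n\hat f(k)^{\alpha_k(\sigma)},\qquad
d(\sigma)=\prod_{k=1}^nd_k^{\alpha_k(\sigma)},\qquad
M_n^d(f)=\frac{\sum_{\sigma\in S_n}f(\sigma)d(\sigma)}
{\sum_{\sigma\in S_n}d(\sigma)},
\]
with $0^0=1$. The mean value $M_n^d(f)$ of the multiplicative function $f$
was studied in \cite{manstavicius}, and the result of that paper was
sharpened in \cite[Theorem~3]{voronoi} by means of Theorem~\ref{main}. We
include this application, with essentially its original derivation, to
show that it needs no further lemmas. The constants implied by $\ll$
depend on $d^-$ and $d^+$ only.

\begin{thm}[\cite{voronoi}]\label{permutations}
If $|\hat f(k)|\leqslant1$ for $1\leqslant k\leqslant n$, then
\begin{multline*}
\left|M_n^d(f)-\exp\Bigl\{\sum_{k=1}^nd_k\frac{\hat f(k)-1}{k}\Bigr\}\right|\\
\ll\sum_{k=1}^n|\hat f(k)-1|\left(\frac{p_{n-k}}{np_n}
+\frac1{n^\theta}\Bigl(k^{\theta-1}+\int_k^nx^{\theta-2}\,dx\Bigr)\right).
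\end{multline*}
\end{thm}

\section{Proofs}

\subsection{Voronoi means}

For a power series $F(z)=\sum F_mz^m$ put $\|F\|=\sum|F_m|$. Then
$\|FG\|\leqslant\|F\|\,\|G\|$, and $\|F\|=F(1)$ if all $F_m\geqslant0$.
Since $e^{1-m/n}\geqslant1$ for $m\leqslant n$, we also have
\begin{equation}\label{partial}
\sum_{m=0}^{n-1}|F_m|\leqslant e\,\|F(e^{-1/n}z)\| .
\end{equation}
Let
\[
D(z)=\frac{zp'(z)}{p(z)}=\sum_{k=1}^\infty d_kz^k,\qquad
\tilde p(z)=(1-z)^\theta p(z)
=\exp\Bigl\{\sum_{k=1}^\infty\frac{d_k-\theta}{k}z^k\Bigr\}.
\]
As $0\leqslant d_k-\theta\leqslant d^+$, the function $\tilde p$, like
$p$, is non-decreasing on $[0,1)$. For $0\leqslant x<1$ we have
\begin{equation}\label{mean}
\sum_{k=0}^\infty k\,\frac{p_kx^k}{p(x)}=D(x)\leqslant\frac{d^+x}{1-x}.
\end{equation}

\begin{lem}\label{growth}
For $0\leqslant x<1$ and $s\geqslant1$,
\begin{equation}\label{doubling}
p(x)\leqslant s^{d^+}p(x^s),\qquad
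\tilde p(x)\leqslant s^{d^+}\tilde p(x^s).
\end{equation}
For $n\geqslant1$,
\begin{equation}\label{size}
d^-\lambda^{-\lambda}p(e^{-1/n})\leqslant np_n\leqslant ed^+p(e^{-1/n}).
\end{equation}
\end{lem}

\begin{proof}
The logarithms of $p(x)/p(x^s)$ and $\tilde p(x)/\tilde p(x^s)$ are both
at most
\[
d^+\sum_{k=1}^\infty\frac{x^k-x^{sk}}{k}
=d^+\log\frac{1-x^s}{1-x}\leqslant d^+\log s,
\]
which gives (\ref{doubling}). From $zp'=Dp$ we get
$np_n=\sum_{k<n}d_{n-k}p_k$, so the upper bound in (\ref{size}) follows
from (\ref{partial}). For the lower bound take $x=e^{-\lambda/n}$. Then
$x/(1-x)\leqslant n/\lambda$, and (\ref{mean}) gives
$\sum_{k\geqslant n}p_kx^k\leqslant D(x)p(x)/n\leqslant(d^+/\lambda)p(x)$.
Hence, by (\ref{doubling}) with $s=\lambda$,
\[
\frac{np_n}{d^-}\geqslant\sum_{k<n}p_kx^k\geqslant\frac{p(x)}{\lambda}
\geqslant\lambda^{-\lambda}p(e^{-1/n}).\qedhere
\]
\end{proof}

\begin{lem}\label{shift}
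For $0\leqslant t\leqslant\rho<1$ and integers $j,k\geqslant0$,
\[
\left\|(z^j-z^k)\frac{p(\rho z)}{p(tz)}\right\|
\leqslant2\bigl(1+|j-k|(\rho-t)\bigr)\frac{\tilde p(\rho)}{\tilde p(t)} .
\]
\end{lem}

\begin{proof}
Write
\[
\frac{p(\rho z)}{p(tz)}=B(z)\,\frac{\tilde p(\rho z)}{\tilde p(tz)},
\qquad
B(z)=\Bigl(\frac{1-tz}{1-\rho z}\Bigr)^\theta=1+\sum_{m=1}^\infty b_mz^m .
\]
Each of the two factors is the exponential of a series with non-negative
coefficients. Therefore $b_m\geqslant0$, and the second factor has norm
$\tilde p(\rho)/\tilde p(t)$. Differentiating
$(1-\rho z)B(z)=(1-\rho z)^{1-\theta}(1-tz)^\theta$ twice, we find
\[
\bigl((1-\rho z)B(z)\bigr)''
=-\frac{\theta(1-\theta)(\rho-t)^2}{(1-\rho z)^{1+\theta}(1-tz)^{2-\theta}} .
\]
Since $0<\theta\leqslant1$, the right side has no positive Taylor
coefficient. Thus $b_m\leqslant\rho b_{m-1}\leqslant b_{m-1}$ for
$m\geqslant2$, and
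\[
\|(1-z)(B-1)\|=b_1+\sum_{m=2}^\infty(b_{m-1}-b_m)\leqslant2b_1
=2\theta(\rho-t).
\]
The polynomial $(z^j-z^k)/(1-z)$ has norm $|j-k|$, whence
\[
\|(z^j-z^k)B\|\leqslant\|z^j-z^k\|+\|(z^j-z^k)(B-1)\|
\leqslant2+2|j-k|(\rho-t).
\]
It remains to multiply by the norm of the second factor.
\end{proof}

From now on $n\geqslant1$ is given, $\rho=e^{-1/n}$, and
\begin{align*}
S(z)&=zg'(z)p(z)=\sum_{j=1}^\infty S(g;j)z^j,\\
W(z)&=p(z)\bigl(g(z)-g(\rho)\bigr)=\sum_{m=0}^\infty w_mz^m,
\qquad w_m=p_m\bigl(V_m-g(\rho)\bigr).
\end{align*}

\begin{proof}[Proof of Theorem \ref{average}]
We have to show that $\|W(\rho z)\|\leqslant c_0\,p(\rho)R_n$. For
$|z|\leqslant1$,
\[
g(\rho z)-g(\rho)=\int_0^\rho\bigl(zg'(tz)-g'(t)\bigr)\,dt
=\int_0^\rho\frac{S(tz)p(t)-S(t)p(tz)}{p(tz)p(t)}\,\frac{dt}{t}.
\]
Expanding the numerator and multiplying by $p(\rho z)$, we obtain
\begin{equation}\label{identity}
W(\rho z)=\sum_{j=1}^\infty S(g;j)\int_0^\rho t^{j-1}
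\sum_{k=0}^\infty\frac{p_kt^k}{p(t)}\,(z^j-z^k)\frac{p(\rho z)}{p(tz)}\,dt .
\end{equation}
The double series converges in norm uniformly for
$0\leqslant t\leqslant\rho$, by Lemma~\ref{shift} and the analyticity of
$S$ and $p$ in the unit disc.

The weights $p_kt^k/p(t)$ add up to $1$. By (\ref{mean}), the average of
$1+|j-k|(\rho-t)$ with these weights is at most
\[
1+j(\rho-t)+(1-t)D(t)\leqslant\lambda\bigl(1+j(\rho-t)\bigr).
\]
Hence the triangle inequality and Lemma~\ref{shift} give
\[
\|W(\rho z)\|\leqslant2\lambda\sum_{j=1}^\infty|S(g;j)|\,I_j,\qquad
I_j=\int_0^\rho t^{j-1}\bigl(1+j(\rho-t)\bigr)
\frac{\tilde p(\rho)}{\tilde p(t)}\,dt .
\]
Substitute $t=\rho e^{-y/j}$ and put $\ell=\min\{j,n\}$. Then
$j(\rho-t)\leqslant y$ and $t\geqslant e^{-(1+y)/\ell}$, so
(\ref{doubling}) yields
$\tilde p(t)\geqslant(1+y)^{-d^+}\tilde p(e^{-1/\ell})$. Therefore
\[
I_j\leqslant\frac{\rho^j}{j}\,\frac{\tilde p(\rho)}{\tilde p(e^{-1/\ell})}
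\int_0^\infty(1+y)^\lambda e^{-y}\,dy
\leqslant e\Gamma(\lambda+1)\,\frac{\rho^j}{j}\,
\frac{\tilde p(\rho)}{\tilde p(e^{-1/\ell})}.
\]
For $j>n$ the last ratio equals $1$. For $j\leqslant n$ it equals
\[
\Bigl(\frac{1-e^{-1/n}}{1-e^{-1/j}}\Bigr)^\theta\frac{p(\rho)}{p(e^{-1/j})}
\leqslant2\Bigl(\frac jn\Bigr)^\theta\,\frac{ed^+p(\rho)}{jp_j},
\]
where we used $u/2\leqslant1-e^{-u}\leqslant u$ for
$0\leqslant u\leqslant1$ and the upper bound in (\ref{size}). These two
ranges produce the two sums in $R_n$, and
\[
\|W(\rho z)\|\leqslant
2\lambda\cdot e\Gamma(\lambda+1)\cdot2e\lambda\,p(\rho)R_n
=c_0\,p(\rho)R_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Differentiation gives $zW'=DW+S$, and in particular
\begin{equation}\label{recurrence}
nw_n-S(g;n)=\sum_{m=0}^{n-1}d_{n-m}w_m .
\end{equation}
By (\ref{partial}), Theorem~\ref{average} and the lower bound in
(\ref{size}),
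\[
\left|V_n-g(\rho)-\frac{S(g;n)}{np_n}\right|
=\frac{|nw_n-S(g;n)|}{np_n}
\leqslant\frac{ed^+\|W(\rho z)\|}{np_n}
\leqslant\frac{ed^+\lambda^\lambda c_0}{d^-}\,R_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\varepsilon_j=|S(g;j)|/(jp_j)$ tends to zero, then
\[
R_n\leqslant\frac1{n^\theta}\sum_{j=1}^n\varepsilon_jj^{\theta-1}
+\sup_{j>n}\varepsilon_j\longrightarrow0,
\]
and Theorem~\ref{main} gives $V_n=g(e^{-1/n})+o(1)$. So the two conditions
are sufficient.

Conversely, let $V_m\to A$. Since $p(x)\to\infty$ as $x\uparrow1$,
\[
|g(x)-A|\leqslant\frac1{p(x)}\sum_{m=0}^\infty p_mx^m|V_m-A|
\longrightarrow0 .
\]
Taking $x=\rho$ we see that $\|W(\rho z)\|=o(p(\rho))$ and $w_n=o(p_n)$ as
$n\to\infty$. Now (\ref{recurrence}), (\ref{partial}) and (\ref{size})
give $S(g;n)=o(np_n)$.
\end{proof}

\subsection{Random permutations}

We use the cycle index formula (see \cite{comtet}), according to which
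$\frac1{n!}\sum_{\sigma\in S_n}\prod_kx_k^{\alpha_k(\sigma)}$ is the
coefficient of $z^n$ in $\exp\{\sum_{k\geqslant1}x_kz^k/k\}$.

\begin{proof}[Proof of Theorem \ref{permutations}]
Put $\hat f(k)=1$ for $k>n$, $\delta_k=|\hat f(k)-1|$ and
\[
g(z)=\exp\Bigl\{\sum_{k=1}^nd_k\frac{\hat f(k)-1}{k}z^k\Bigr\}.
\]
Then $p(z)g(z)=\exp\{\sum d_k\hat f(k)z^k/k\}$, so $M_n^d(f)=V_n$ and the
$m$-th coefficient of $pg$ has modulus at most $p_m$. Since
$S(z)=p(z)g(z)\sum d_k(\hat f(k)-1)z^k$, it follows that
\[
|S(g;j)|\leqslant d^+\sum_{k=1}^j\delta_kp_{j-k}.
\]
This bounds the term $S(g;n)/(np_n)$ of Theorem~\ref{main} as required. It
also shows that
\[
R_n\ll\frac1{n^\theta}\sum_{k=1}^n\delta_k
\sum_{j=k}^nj^{\theta-2}\frac{p_{j-k}}{p_j}+\frac1n\sum_{k=1}^n\delta_k .
\]
By (\ref{size}) and the monotonicity of $p(x)$, we have $p_{j-k}\ll p_j$
for $j\geqslant2k$, and $j^{\theta-2}/p_j\ll k^{\theta-1}/p(e^{-1/k})$ for
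$k\leqslant j<2k$. Applying (\ref{partial}) in the second range, we find
that the inner sum is $\ll k^{\theta-1}+\int_k^nx^{\theta-2}\,dx$.

Finally, the exponents defining $g(\rho)$ and $g(1)$ have non-positive
real parts, so $|g(\rho)-g(1)|\leqslant(d^+/n)\sum_k\delta_k$. As
$1/n\leqslant k^{\theta-1}/n^\theta$ for $k\leqslant n$, the claim follows
from Theorem~\ref{main}.
\end{proof}

\end{document}
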